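\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\cE}{\mathcal E}

\title{Exact rates in the free local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact order of the $L^p$-distance between the densities in the free central limit theorem and the semicircular density, for every law with finite variance and every $0<p<\infty$. Convergence holds for all laws precisely when $p>1/3$, and we characterize the laws for which it holds when $p\le1/3$. We also characterize polynomial rates of uniform convergence up to order $1/n$. For summands that need not be identically distributed, the uniform error is at most a constant times the cube root of the Lyapunov fraction, and this is sharp.
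\end{abstract}
\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on $\R$ with mean zero and variance one. Denote by $\mu_n$ the law of $(X_1+\dots+X_n)/\sqrt n$, where the $X_i$ are freely independent with law $\mu$. For large $n$ this law has a continuous density $f_n$. We study the size of
\[
g_n=f_n-f_\gamma,\qquad f_\gamma(x)=\frac1{2\pi}\sqrt{(4-x^2)_+},
\]
where $\gamma$ is the standard semicircle law. We write $\|g\|_p=(\int|g|^p\,dx)^{1/p}$ also when $p<1$.

Bercovici and Voiculescu \cite{BV} discovered that $g_n\to0$ uniformly when $\mu$ has bounded support. Wang \cite{W} removed the boundedness assumption and proved that $\|g_n\|_p\to0$ for $1/2<p\le\infty$. This superconvergence was extended to freely infinitely divisible limits, with $p>1$, in \cite{BWZ}. For summands with different laws it was proved in \cite{BHWZ} where the limit density is positive; see also \cite{K}.

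Less is known about rates. Chistyakov and G\"otze \cite{CG2,CG3} expanded $f_n$ inside the limiting support and found the asymptotics of $\|g_n\|_1$, assuming a finite fourth moment. Maejima and Sakuma \cite{MS} recently proved the Berry--Esseen inequality for distribution functions of general free sums. These results do not give the rate of uniform convergence on the whole line, or the range of $p$ in Wang's theorem.

Our main result, Theorem \ref{main}, states that for every $\mu\ne\gamma$,
\[
\|g_n\|_p\asymp
\begin{cases}
\delta_n+T_{n,p},&0<p\le1/3,\\
\delta_n,&1/3<p\le1,\\
\delta_n+N_{n,p},&1<p<\infty,
\end{cases}
\]
with constants depending on $\mu$ and $p$. The three quantities are computed from $\mu$ without forming any convolution. If $F$ denotes the reciprocal Cauchy transform, then $\delta_n=\sqrt n\,|F_\mu-F_\gamma|(2i\sqrt n)$, and this always tends to zero. The term $T_{n,p}$ is a sum over dyadic intervals on which the tail of $\mu$ is concentrated. The term $N_{n,p}$ measures $F_\mu-F_\gamma$ near the real axis.

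Thus $\|g_n\|_p\to0$ for all $p>1/3$, while for $p\le1/3$ this happens if and only if $T_{n,p}\to0$. The first assertion, without a rate, can also be deduced from \cite{W} by H\"older's inequality. The second condition can fail, and it is not determined by the order of magnitude of the tails of $\mu$.

For $p=\infty$ the last formula holds only up to a logarithm, and we show that the logarithm can occur. It disappears for $\sup_{k\ge n}\|g_k\|_\infty$, which Theorem \ref{env} determines up to a term $1/n$ and a doubling of the index.

Our two-sided estimates concern identically distributed summands. For arbitrary centered free summands $Y_j$ of total variance one, put $L=\sum_j\mathrm E[Y_j^2\min(1,|Y_j|)]$. Theorem \ref{BE} shows that, when $L$ is small, the density $f$ of the sum satisfies
\[
\|f-f_\gamma\|_p\le C_p\,L^{\min\{1,\,\frac13+\frac2{3p}\}},\qquad 1/3<p\le\infty .
\]
Each exponent is attained along a subsequence by a single law $\mu$.

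We start from Wang's representation of $F_{\mu_n}$ and Biane's description \cite{B1} of free convolution with a semicircle law. Perturbations of the semicircle equation are a standard tool; see \cite{CG1,CG2,MS}. Two-sided estimates in the classical central limit theorem were developed by Hall \cite{H}, and Lemma \ref{struct} is in that spirit. To treat the edges and the tails we use harmonic measure, the nontangential maximal theorem \cite{G} and the Marcinkiewicz integral \cite{S}.

\section{Preliminaries}

The notations $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants that may depend on $p$. In Sections \ref{s3} and \ref{s5} they may also depend on $\mu$. The letter $A$ denotes a large constant, chosen after the constants in the estimates where it first appears.

\subsection{Cauchy transforms and the semicircle law}

For a finite positive measure $\kappa$ and $w$ in the upper half plane $\Cp$, let
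\[
G_\kappa(w)=\int\frac{d\kappa(y)}{w-y},\qquad I_\kappa(w)=\int\frac{d\kappa(y)}{|w-y|^2},\qquad F_\kappa=\frac1{G_\kappa}.
\]
Then $\Im G_\kappa(w)=-I_\kappa(w)\Im w$ and $|G_\kappa|^2\le\kappa(\R)I_\kappa$. We write $D_a\kappa$ for the image of $\kappa$ under $y\mapsto ay$.

By \cite[Proposition 2.2]{M}, the formula $F_\alpha(w)=w-G_\sigma(w)$ is a bijection between centered laws $\alpha$ of variance $s$ and positive measures $\sigma$ of mass $s$. If $d\beta=x^2\,d\alpha$, then $G_\alpha(w)=1/w+G_\beta(w)/w^2$, and hence
\begin{equation}\label{sb}
1/G_\sigma(w)=1/G_\beta(w)+1/w .
\end{equation}

Let $J(w)=w+1/w$. The function $F_\gamma$ maps $\Cp\cup\R$ homeomorphically onto $\{\Im w\ge0,\ |w|\ge1\}$, with inverse $J$. In particular $\pi f_\gamma(2\cos\theta)=\sin\theta$ for $0\le\theta\le\pi$. Suppose that $w\in\Cp$, $z=J(w)+\varepsilon\in\Cp\cup\R$ and $w_0=F_\gamma(z)$. Factoring $J(w_0)-J(w)$ and using $|w_0-1/w|\ge|\Im(1/w)|$, we get
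\begin{equation}\label{id}
\frac1w-\frac1{w_0}=\frac{\varepsilon}{ww_0-1},\qquad
\Big|\frac1w-\frac1{w_0}\Big|\le\frac{|\varepsilon|\,|w|}{\Im w}.
\end{equation}

\subsection{Analytic subordination}

If $\alpha=\alpha_1\boxplus\dots\boxplus\alpha_n$, there are analytic maps $\omega_j:\Cp\to\Cp$ with $\Im\omega_j(z)\ge\Im z$ and
\begin{equation}\label{sub}
F_\alpha=F_{\alpha_j}\circ\omega_j,\qquad z=F_\alpha(z)+\sum_j\big(\omega_j(z)-F_\alpha(z)\big);
\end{equation}
see \cite{B2,CG1}.

For the measures $\mu_n$ more is known. Write $F_\mu(z)=z-G_\nu(z)$, $F_n=F_{\mu_n}$, $G_n=G_{\mu_n}$, and set
\[
\tau=1/n,\qquad t=1-\tau,\qquad\rho=D_{1/\sqrt n}\nu,\qquad H(\omega)=\omega+tG_\rho(\omega).
\]
Let $v(u)=\inf\{s>0:tI_\rho(u+is)\le1\}$. We call the graph $\{u+iv(u)\}$ \emph{the curve}. A point $\omega\in\Cp$ lies above the curve exactly when $\Im H(\omega)>0$. On and above the curve $tI_\rho\le1$, so $|G_\rho|\le t^{-1/2}$. Also $v\le1$.

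Biane \cite{B1} proved that $v$ is continuous and that $H$ maps the closed region above the curve homeomorphically onto $\Cp\cup\R$, conformally in the interior. Denote the inverse by $z\mapsto\omega(z)$. The map $\psi(u)=H(u+iv(u))$ is an increasing homeomorphism of $\R$. The measure $\rho\boxplus D_{\sqrt t}\gamma$ has Cauchy transform $G_\rho(\omega(z))$, and its density at $\psi(u)$ is $v(u)/\pi t$. By \cite[Lemma 3.1]{W}, $F_n(z)=z-G_\rho(\omega(z))$. Therefore
\begin{equation}\label{Fn}
F_n(z)=\omega(z)-\tau G_\rho(\omega(z)),\qquad\omega(z)=\tau z+tF_n(z).
\end{equation}
As $n\to\infty$, $\rho$ tends to the point mass at $0$. So for large $n$ the inequality $tI_\rho(\omega)\le1$ forces $|\omega|\ge0.9$, and
\begin{equation}\label{dens}
f_n(\psi(u))=\frac{v(u)}{\pi t|F_n(\psi(u))|^2}\asymp\frac{v(u)}{1+u^2}.
\end{equation}
Finally, $u^2+v(u)^2$ is a convex function of $u$. Indeed, $I_\rho(u+is)=\int(q-2uy+y^2)^{-1}d\rho(y)$ is convex in $(u,q)$, where $q=u^2+s^2$, so the epigraph is convex.

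\subsection{Perturbation of the semicircle equation}

For $w_0\in\Cp$ put $b=\min(1,\Im w_0)$, and let $B(w_0)$ be the closed disc with center $w_0$ and radius $b/8$. In the next two lemmas $\cE$ and $w$ are analytic functions, $w$ is defined on $\Cp$, $w(iy)-iy\to0$ as $y\to\infty$, and
\[
z=J(w(z))+\cE(w(z))\qquad\text{for $z=iy$, $y$ large.}
\]

\begin{lem}\label{inv}
Let $0<\eta\le1$ and $\Gamma=\{iy:y\ge1\}\cup\{e^{i\theta}:\sin\theta\ge\eta\}$. Suppose that for each $w_0\in\Gamma$ the function $\cE$ is analytic near $B(w_0)$ and $M:=\max_{B(w_0)}|\cE|<b^2/20$. Then $w$ extends continuously to each $x=2\cos\theta$ with $b=\sin\theta\ge\eta$. Moreover $w(x)\in B(e^{i\theta})$ and
\[
\frac1{w(x)}-e^{-i\theta}=\frac{\cE(e^{i\theta})}{e^{2i\theta}-1}+O\Big(\frac{M^2}{b^3}\Big)=O\Big(\frac Mb\Big).
\]
\end{lem}

\begin{proof}
For $w\in B(w_0)$ we have $|w-1/w_0|/|w|\ge7b/16$. To see this, use the imaginary part if $|w|\le2$, and $|w_0|\ge1$ otherwise. Hence $|J(w)-J(w_0)|\ge(7b/16)|w-w_0|$. By Rouch\'e's theorem, $J(w)+\cE(w)=J(w_0)$ has exactly one root in $B(w_0)$. It is simple and satisfies $|w-w_0|\le3M/b$.

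The same holds for $w_0$ near $\Gamma$ with $|w_0|\ge1$. The root depends continuously on $w_0$, and analytically where $|w_0|>1$. It equals $w(J(w_0))$ high on the imaginary axis, hence everywhere by analytic continuation. The expansion follows from \eqref{id}, because $\cE(w)-\cE(w_0)=O(M^2/b^2)$ by the Schwarz lemma, and $|w_0^2-1|=2b$ on the unit circle.
\end{proof}

\begin{lem}\label{bulk}
Let $\eta=4\delta^{1/3}\in(0,1]$. Suppose that $|\cE-G_m|\le\delta$ on $\{|w|>3/4,\ \Im w>2\delta^{1/3}\}$, where $m$ is a positive measure of mass at most $\delta$. Let $f$ be a probability density with variance one and mean zero such that $|\pi f(x)+\Im(1/w(x))|\le\delta/b$ for $x=2\cos\theta$, $b=\sin\theta\ge\eta$. Then $|f-f_\gamma|\lesssim\delta/b^2$ at these points, and
\[
\int(1+x^2)|f-f_\gamma|\,dx\lesssim\delta,\qquad\|f-f_\gamma\|_p\lesssim\delta\quad(1/3<p\le1).
\]
\end{lem}

\begin{proof}
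Lemma \ref{inv} applies with $M\le3\delta/b$. This gives the pointwise bound and
\[
|f-f_\gamma|(x)\lesssim b^{-1}\big|\Re\big(e^{-i\theta}G_m(e^{i\theta})\big)\big|+\delta/b+\delta^2/b^5 .
\]
For real $y$,
\[
\Re\frac{e^{-i\theta}}{e^{i\theta}-y}=\frac{1-y^2}{2|e^{i\theta}-y|^2}+\frac12-\frac{2\sin^2\theta}{|e^{i\theta}-y|^2}.
\]
The first term is a multiple of a Poisson kernel and the others are bounded. So this function is bounded in $L^1(d\theta)$, uniformly in $y$. Since $|dx|=2b\,d\theta$, we obtain $\int_{b\ge\eta}|f-f_\gamma|\,dx\lesssim\delta+\delta^2/\eta^3\lesssim\delta$.

The rest of $[-2,2]$ has $\gamma$-measure $O(\eta^3)$, so $\int(f_\gamma-f)_+\lesssim\delta$. As $\int(1+x^2)(f-f_\gamma)=0$, we have $\int(1+x^2)|f-f_\gamma|\le10\int(f_\gamma-f)_+$. The last assertion is H\"older's inequality, since $(1+x^2)^{-p/(1-p)}$ is integrable for $1/3<p<1$.
\end{proof}

\section{Convergence of densities}\label{s3}

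In this section $\mu\ne\gamma$ and $n$ is large. We often drop the index $n$. Define
\[
E_n(\omega)=\sqrt n\,(F_\gamma-F_\mu)(\sqrt n\,\omega),\qquad\delta_n=|E_n(2i)| .
\]
Let $\beta_n$ be the image of the probability measure $x^2\,d\mu(x)$ under $x\mapsto x/\sqrt n$. Call a half-open dyadic interval $Q$ \emph{heavy} if $\beta_n(Q)\ge|Q|^2$. Heavy intervals have length at most one. The maximal ones are disjoint and satisfy $\beta_n(Q)<4|Q|^2$. With $u_Q$ the midpoint of $Q$, put
\[
T_{n,p}=\Big(\sum|Q|^{1+p}\,|u_Q|^{-2p}\Big)^{1/p},
\]
the sum being over maximal heavy intervals with $|u_Q|>6$. Next let $\xi=1+\tau$. For $|u|>\xi$ put $d(u)=1-\xi/|u|$ and
\[
\ell_n(u)=\sup\{s\in(0,1]:|E_n(u+is)|\ge s\max(s,d(u))\},
\]
where $\sup\emptyset=0$. Finally,
\[
N_{n,p}=\Big(\int_{|u|>\xi}\Big(\frac{\ell_n(u)}{u^2}\Big)^pd(u)\,du\Big)^{1/p},\qquad N_{n,\infty}=\sup_{|u|>\xi}\frac{\ell_n(u)}{u^2}.
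\]
The two half-lines are always treated alike, so we argue on the positive one.

Let $\gamma'=D_{1/\sqrt n}\gamma$. To $\omega$ we associate $w=F_{\gamma'}(\omega)$, so that $\omega=w+\tau/w$ and $E=G_\rho-G_{\gamma'}$. In particular $\delta_n\to0$. With $H_0(\omega)=J(w)$, formula \eqref{Fn} becomes
\begin{equation}\label{HE}
H=H_0+tE,\qquad F_n(H(\omega))=w-\tau E(\omega)\quad\text{on and above the curve.}
\end{equation}
For $|\omega|\ge2/3$ we have $w=\omega+O(\tau)$, and $\omega=\xi$ corresponds to $w=1$. If $\Re\omega=u>\xi$, then $|w|\ge u/\xi$ and $\Im w\ge\Im\omega$. Hence
\begin{equation}\label{H0}
|H_0'(\omega)|\lesssim\min(1,|\omega-\xi|)\quad(|\omega|\ge2/3),\qquad
\Im H_0(\omega)\ge d(u)\Im\omega\quad(\Re\omega=u>\xi).
\end{equation}

We first show that the single number $\delta_n$ controls $E_n$.

\begin{lem}\label{struct}
Let $m$ be the restriction of $\rho$ to $\{|y|>1/2\}$, and write $E=G_m+E_0$. Then $m(\R)\lesssim\delta$. The function $E_0$ is analytic for $|\omega|>1/2$, is real on the real axis, and satisfies $|E_0|+|E_0'|\lesssim\delta$ for $|\omega|\ge2/3$.
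\end{lem}

\begin{proof}
Since $\nu\ne\gamma$ and $\gamma$ is determined by its moments, there is a largest $k\ge1$ such that the moments of $\nu$ of order at most $2k-2$ exist and equal those of $\gamma$. With $\sigma=\rho-\gamma'$ we have $E(\omega)=\omega^{1-2k}\int y^{2k-1}(\omega-y)^{-1}d\sigma(y)$. Hence $\delta\asymp|a_1|+|a_2|$, where
\[
a_1=\int\frac{y^{2k-1}}{4+y^2}\,d\sigma,\qquad a_2=\int\frac{y^{2k}}{4+y^2}\,d\sigma .
\]
By monotone convergence, $4n^ka_2\to\int y^{2k}d(\nu-\gamma)\in(-\infty,\infty]$. If this limit is zero, the moments of order $2k-1$ differ, and $n^{k-1/2}a_1$ has a nonzero limit. In either case $n^{-k}\lesssim\delta$. Therefore
\[
P:=\int\frac{y^{2k}}{4+y^2}\,d(\rho+\gamma')\le|a_2|+O(n^{-k})\lesssim\delta ,
\]
and $m(\R)\lesssim P\lesssim\delta$.

Now $E_0(\omega)=\sum_{j\ge0}c_j\omega^{-j-1}$ with $c_j=\int_{|y|\le1/2}y^jd\sigma$. For $j\le2k-2$ we have $c_j=-\int y^jdm=O(P)$. Also $c_{2k-1}=4a_1+O(P)$, and $|c_j|\lesssim2^{-j}P$ for $j\ge2k$. Thus $|c_j|\lesssim2^{-j}\delta$ for all $j$.
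\end{proof}

Two consequences will be used. First, for $|\omega|\ge2/3$,
\begin{equation}\label{crude}
|E(\omega)|\lesssim\delta/\min(1,\Im\omega),\qquad\text{and so}\qquad\ell\lesssim\delta^{1/3}.
\end{equation}
Second, for real $u\ge1$ the function $\Phi_u=G_m+E_0(u)$ satisfies $\Im\Phi_u\le0$ and
\begin{equation}\label{Phi}
|E(\omega)-\Phi_u(\omega)|\lesssim\delta|\omega-u|,\qquad|\omega|\ge2/3 .
\end{equation}
Unless $\Phi_u\equiv0$, the functions $\Re\big((i\Phi_u)^{\pm1/2}\big)$ are positive and harmonic on $\Cp$, and are comparable to $|\Phi_u|^{\pm1/2}$. So Harnack's inequality applies to $|\Phi_u|$.

Write $\Delta=G_n-G_\gamma$. This is the Cauchy transform of $g_n$.

\begin{lem}\label{delta}
We have $\|g_n\|_p\lesssim\delta$ for $1/3<p\le1$, and $\delta\lesssim\|g_n\|_p$ for $0<p\le\infty$.
\end{lem}

\begin{proof}
Take $w(z)=F_{\gamma'}(\omega(z))$ and $\cE(w)=tE(w+\tau/w)$. For $|y|>1/2$ write $y=a+\tau/a$ with $a=y+O(\tau)$. Partial fractions give
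\[
\frac1{w+\tau/w-y}=\frac{a^2}{a^2-\tau}\,\frac1{w-a}+O(\tau),\qquad|w|>3/4 .
\]
By Lemma \ref{struct}, \eqref{HE} and \eqref{crude}, Lemma \ref{bulk} applies to $f_n$ with a multiple of $\delta$. This proves the first claim. It also shows that $(4-x^2)|g_n|\lesssim\delta$ on $[-2,2]$, except on a set where $4-x^2\lesssim\delta^{2/3}$.

Let $z=H(2i)$, which tends to $3i/2$. By \eqref{id} and \eqref{HE}, $|\Delta(z)|\asymp\delta$. The moments of $g_n$ of orders $0,1,2$ vanish, so
\[
\Delta(z)=\frac1{z^2-4}\int\frac{(x^2-4)g_n(x)}{z-x}\,dx,\qquad
\int_{|x|>2}(x^2-4)f_n=\int_{-2}^2(4-x^2)g_n .
\]
Hence $\delta\lesssim\int_{-2}^2(4-x^2)|g_n|$, which settles $p\ge1$. The exceptional set contributes $O(\delta^{5/3})$ to this integral. For $p<1$ we therefore get $\delta\lesssim\delta^{1-p}\|g_n\|_p^p$.
\end{proof}

The next lemma transfers estimates from the curve to the real line.

\begin{lem}\label{curve}
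{\rm(i)} If $\omega,\omega'$ lie on the curve, have real parts at least $3/4$ and are within distance $R$ of $\xi$, then $|H(\omega)-H(\omega')|\lesssim\min(1,R+\delta)|\omega-\omega'|$.

{\rm(ii)} Suppose that $a>\xi$, $d(a)\ge\delta$ and $v\le2d$ on $[a,\infty)$. Then, for $0<p<\infty$,
\[
\int_{\psi(a)}^\infty f_n^p\,dx\lesssim\int_a^\infty\Big(\frac{v(u)}{u^2}\Big)^pd(u)\,du+d(a)v(a)^{p+1}.
\]
\end{lem}

\begin{proof}
Write $H=H_1+tG_m$ with $H_1=H_0+tE_0$. By \eqref{H0}, $|H_1'|\lesssim\min(1,R+\delta)$ on the convex set $\{\Re\omega\ge3/4,\ |\omega-\xi|\le R\}$. Above the curve $\Im H>0$, that is, $tI_m(\omega)<\Im H_1(\omega)/\Im\omega$. Since $H_1$ is real on the real axis, passing to the limit gives $I_m\lesssim\min(1,R+\delta)$ at $\omega$ and $\omega'$. Now (i) follows from $|G_m(\omega)-G_m(\omega')|\le|\omega-\omega'|\,I_m(\omega)^{1/2}I_m(\omega')^{1/2}$.

For (ii), fix $\lambda>0$ and let $(u',u'')$ be a component of $O_\lambda=\{u>a:v(u)>\lambda u^2\}$. Then $\lambda u''\le1$, because $v\le1$. If $u'>a$, both endpoints satisfy $v=\lambda u^2$, so $|v(u'')-v(u')|\le2(u''-u')$. By (i) and the concavity of $d$,
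\[
\psi(u'')-\psi(u')\lesssim d(u'')(u''-u')\le2\int_{u'}^{u''}d(u)\,du .
\]
The case $u'=a$ occurs only if $\lambda\le v(a)$. It adds a term $d(u'')v(a)$, which is at most $d(a)v(a)+2d(u'')(u''-a)$. Thus
\[
|\psi(O_\lambda)|\lesssim\int_{O_\lambda}d(u)\,du+d(a)v(a)\mathbf 1_{\lambda\le v(a)}.
\]
Integrate against $p\lambda^{p-1}d\lambda$ and use \eqref{dens}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\mu\ne\gamma$ have mean zero and variance one. For all sufficiently large $n$:
\begin{enumerate}
\item[(i)] if $0<p\le1$, then $\|g_n\|_p\asymp\delta_n+T_{n,p}$, and if $1/3<p\le1$, then $\|g_n\|_p\asymp\delta_n$;
\item[(ii)] if $1<p<\infty$, then $\|g_n\|_p\asymp\delta_n+N_{n,p}$;
\item[(iii)] $\|g_n\|_\infty\lesssim\delta_n+N_{n,\infty}\lesssim\|g_n\|_\infty\log(1/\|g_n\|_\infty)$.
\end{enumerate}
In particular, $\|g_n\|_p\to0$ for every $p>1/3$. For $0<p\le1/3$, $\|g_n\|_p\to0$ if and only if $T_{n,p}\to0$.
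\end{theorem}

In (i) both sides may be infinite.

\begin{proof}[Proof of {\rm(i)}]
The second assertion is Lemma \ref{delta}. For the first, let $K=G_{\beta_n}$. Formula \eqref{sb} for $D_{1/\sqrt n}\mu$ reads
\begin{equation}\label{K}
1/G_\rho=1/K+\tau/\omega .
\end{equation}
Taking imaginary parts, $I_{\beta_n}=|K/G_\rho|^2\big(I_\rho+\tau|G_\rho/\omega|^2\big)$. On and above the curve we have $|G_\rho|^2\le I_\rho\le1/t$, so this equals $I_\rho(1+O(\tau))$. Since $I_{\beta_n}(u+is)$ decreases in $s>0$, it follows that
\begin{equation}\label{vb}
I_{\beta_n}(u+is)\ge2\ \Longrightarrow\ v(u)>s\ \Longrightarrow\ I_{\beta_n}(u+is)>1/2 .
\end{equation}
For an integer $k\ge6$ let $V_k=\int_k^{k+1}v^p\,du$. Let $S_k=\sum|Q|^{1+p}$, summed over the maximal heavy intervals in $[k,k+1)$. We claim that
\begin{equation}\label{SV}
S_k\lesssim V_k\lesssim k^{2p}\int_{\psi([k-2,k+3])}f_n^p\,dx\quad(k\ge6),\qquad
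V_k\lesssim\sum_{|j-k|\le2}S_j\quad(k\ge8).
\end{equation}

A heavy interval $Q$ has a quarter $Q'$ with $\beta_n(Q')\ge4|Q'|^2$. For $u\in Q'$ we get $I_{\beta_n}(u+i|Q'|)\ge2$, so $v(u)>|Q'|$. This proves $S_k\lesssim V_k$.

For the second inequality, let $S$ be a compact subset of $\{u\in[k,k+1]:v(u)>\lambda\}$, where $\lambda>0$. Let $U$ be the harmonic measure of $S+i\lambda$ in $\{\Im\omega>\lambda\}$, extended by zero. It is continuous and subharmonic off $S+i\lambda$, and this set lies strictly below the curve. So the bounded subharmonic function $U(\omega(z))$ is dominated by the Poisson integral of its boundary values. Evaluating at $iy$, multiplying by $\pi y$ and letting $y\to\infty$, we obtain
\[
|S|\le\int U(\omega(x))\,dx .
\]
If $x=\psi(u)$ with $u\notin[k-2,k+3]$, the integrand is at most $|S|v(u)/4\pi$. As $\int v\,dx=\pi t$, these points contribute at most $|S|/4$. At the other points the integrand is at most $\mathbf 1_{v(u)>\lambda}$. Hence
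\[
|\{u\in[k,k+1]:v(u)>\lambda\}|\le\tfrac43\,\big|\psi(\{u\in[k-2,k+3]:v(u)>\lambda\})\big| .
\]
Integration against $p\lambda^{p-1}d\lambda$ and \eqref{dens} give the second inequality.

For the third, fix $s\in(0,1)$ and a power of two $r\in(s/100,s/50]$. Suppose that $u\in[k,k+1)$ and $v(u)>s$, so that $I_{\beta_n}(u+is)>1/2$. The mass outside $[k-2,k+3)$ contributes at most $1/4$ to this integral. A dyadic interval of length $r$ that lies in no heavy interval has mass less than $r^2$. Together these intervals contribute at most $3r^2/s^2+\pi r/s<1/8$. The remaining mass lies in the maximal heavy intervals $Q\subset[k-2,k+3)$ with $|Q|\ge r$. So either $u$ is in one of the tripled intervals $3Q$, or
\[
\sum_Q\frac{4|Q|^2}{\operatorname{dist}(u,Q)^2}>\frac18 .
\]
The $Q$th term has integral $8|Q|$ over the complement of $3Q$. By Chebyshev's inequality,
\[
|\{u\in[k,k+1):v(u)>s\}|\le67\sum_{|Q|>s/100}|Q| .
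\]
Integration against $ps^{p-1}ds$ completes the proof of \eqref{SV}.

Since $|\psi(u)-u|\le1$, the density $f_\gamma$ vanishes on $\psi([4,\infty))$. So \eqref{SV} gives $T_{n,p}\lesssim\|g_n\|_p$, and Lemma \ref{delta} completes the lower bound. For the upper bound, choose $a\in[8,9]$ with $v(a)^p\le V_8$. Lemma \ref{curve}(ii) and \eqref{SV} give $\int_{10}^\infty f_n^p\lesssim T_{n,p}^p$. Finally, $\int_{-10}^{10}|g_n|^p\lesssim\|g_n\|_1^p\lesssim\delta^p$.
\end{proof}

\begin{proof}[Proof of the upper bounds in {\rm(ii)} and {\rm(iii)}]
Put $\mathcal N=\delta+N_{n,p}$. For $0<r\le1$ let
\[
\bar\ell(r)=\delta+\frac1r\int_{\xi+r\le|u|\le\xi+2r}\ell(u)\,du .
\]
If $p<\infty$, Jensen's inequality and Fubini's theorem give
\begin{equation}\label{avg}
\bar\ell(r)^pr^2\lesssim\mathcal N^p,\qquad\int_0^1\bar\ell(r)^p\,r\,dr\lesssim\mathcal N^p .
\end{equation}
If $p=\infty$, then $\bar\ell\lesssim\mathcal N$. We claim that, whenever $\bar\ell(r)\le r/4$,
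\begin{equation}\label{med}
|E(\omega)|\lesssim r\bar\ell(r)\qquad\text{for }|\omega|\ge2/3,\ |\omega-\xi|\le3r,\ \Im\omega\ge r/3 .
\end{equation}
Let $s=2\bar\ell(r)$. On at least half of $[\xi+r,\xi+2r]$ we have $\ell(u)<s$, and hence $|E(u+is)|<2rs$. By \eqref{Phi}, $|\Phi_\xi(u+is)|\lesssim r\bar\ell(r)$ at these points. If $\Phi_\xi\not\equiv0$, the positive harmonic function $\Re((i\Phi_\xi)^{-1/2})$ dominates its Poisson integral over the line $\Im\omega=s$. So its value at $\xi+ir$ is $\gtrsim(r\bar\ell(r))^{-1/2}$. Harnack's inequality and \eqref{Phi} now give \eqref{med}.

Define $\eta=\sup\{r\in(0,1]:\bar\ell(r)\ge r/A\}$. Then $A\delta\le\eta$, and $\eta\to0$ by \eqref{crude}. Thus $\bar\ell(\eta)=\eta/A$. By \eqref{avg}, $\eta^{1+2/p}\lesssim\mathcal N$. For $r\ge\eta$, the bound in \eqref{med} is $O(r^2/A)$. We split the line into three parts.

First let $x=2\cos\theta$ with $b=\sin\theta\ge\eta$. The map $w\mapsto w+\tau/w$ sends $B(e^{i\theta})$ into the set in \eqref{med} with $r=b$, or into its reflection. For large $A$, Lemma \ref{inv} therefore applies to $w(z)$ and $\cE$ from the proof of Lemma \ref{delta}, with $M\lesssim b\bar\ell(b)$. On the imaginary axis its hypothesis follows from \eqref{crude}. By \eqref{HE}, $|g_n(x)|\lesssim\bar\ell(b)$. By \eqref{avg}, the $L^p$-norm of $g_n$ on this part is $O(\mathcal N)$. Let $x_1=\psi(u_1)$ be the right endpoint of this part. Then $|u_1+iv(u_1)-\xi|\le3\eta$.

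Next let $u\ge a:=\xi+3\eta$. We have $|E(u+id(u))|<d(u)^2$. This follows from \eqref{med} with $r=u-\xi$ if $u\le\xi+1$, and from \eqref{crude} otherwise. By \eqref{H0}, $\Im H(u+id(u))>0$, so $v(u)<d(u)$. If $v(u)>0$, then $\Im H(u+iv(u))=0$, and \eqref{H0} gives $|E(u+iv(u))|\ge v(u)d(u)$. Hence $v(u)\le\ell(u)$. By Lemma \ref{curve}(ii), or by \eqref{dens} if $p=\infty$, the norm of $f_n$ on $[\psi(a),\infty)$ is $O(N_{n,p}+\eta^{1+2/p})$.

It remains to consider $u_1\le u\le a$. The length of this interval and the values of $v$ at its ends are $O(\eta)$. By the convexity of $u^2+v^2$, we have $v\lesssim\eta$ throughout. By Lemma \ref{curve}(i), $\psi(a)-x_1\lesssim\eta^2$. So the norm of $f_n$ on $[x_1,\psi(a)]$ is $O(\eta^{1+2/p})$. The same is true of the norm of $f_\gamma$ on $[x_1,\infty)$. Altogether $\|g_n\|_p\lesssim\mathcal N$.
\end{proof}

\begin{proof}[Proof of the lower bounds in {\rm(ii)} and {\rm(iii)}]
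Fix $u>\xi$ and $s\in(0,1]$. Put $h=\max(s,d(u))$ and $\omega_*=u+s+is$, and let $B$ be the closed disc of radius $s/2$ about $\omega_*$. By \eqref{H0}, for $\omega'\in B$,
\begin{equation}\label{cone}
|H_0'(\omega')|\lesssim h,\qquad\Im H_0(\omega')\gtrsim sh,\qquad|H_0(\omega')-H_0(u)|\lesssim sh .
\end{equation}
For $z=H_0(\omega')$ we have $\omega'=\tau z+tF_\gamma(z)$. So \eqref{Fn} gives
\[
|\omega(z)-\omega'|\le|F_n(z)F_\gamma(z)\Delta(z)|\lesssim u^2|\Delta(z)| .
\]
Suppose that $u^2|\Delta|\le s/A$ on $H_0(B)$. By Rouch\'e's theorem there is $\omega'\in B$ with $\omega(H_0(\omega'))=\omega_*$, and $|\omega'-\omega_*|\lesssim s/A$. Then $tE(\omega_*)=H_0(\omega')-H_0(\omega_*)=O(sh/A)$. Harnack's inequality for $|\Phi_u|$ and \eqref{Phi} give
\[
|E(u+is)|\lesssim sh/A+\delta s .
\]
For large $A$, we conclude that
\begin{equation}\label{dich}
|E(u+is)|\ge sh\quad\Longrightarrow\quad s\le Au^2\sup_{H_0(B)}|\Delta|\quad\text{or}\quad h\le A\delta .
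\end{equation}

By \eqref{cone}, $H_0(B)$ lies in a cone of fixed aperture with vertex $H_0(u)$. Let $\Delta^*$ be the corresponding nontangential maximal function. Then
\[
\ell(u)\le Au^2\Delta^*(H_0(u))+A\delta\,\mathbf 1_{d(u)\le A\delta}.
\]
Also $H_0'(u)\ge d(u)$ by \eqref{H0}. Hence $N_{n,p}\lesssim\|\Delta^*\|_p+\delta$. For $1<p<\infty$, the theorems of M.~Riesz and Hardy--Littlewood \cite{G} give $\|\Delta^*\|_p\lesssim\|g_n\|_p$. With Lemma \ref{delta}, this proves (ii).

Let $\epsilon=\|g_n\|_\infty$, so that $\|g_n\|_1\lesssim\delta\lesssim\epsilon$. If $s\ge\epsilon$, then $\Im z\gtrsim\epsilon^2$ on $H_0(B)$. There $|\Delta(z)|\le\int|g_n(x)|\,|z-x|^{-1}dx\lesssim\epsilon\log(1/\epsilon)$. Now \eqref{dich} proves (iii).
\end{proof}

We next remove the logarithm by using several values of $n$ at once. Put
\[
\Lambda_n=\sup_{z\in\Cp,\ |z|\ge\sqrt n}\ \min\Big\{\frac{\Im z}{|z|},\ \frac{|z|^2\,|F_\mu(z)-F_\gamma(z)|}{\Im z}\Big\}.
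\]

\begin{theorem}\label{env}
For all sufficiently large $n$,
\[
\sup_{k\ge n}\|g_k\|_\infty\lesssim\Lambda_n,\qquad\Lambda_{2n}\lesssim\sup_{k\ge n}\|g_k\|_\infty+\frac1n .
\]
In particular, for $0<a\le1$ we have $\|g_n\|_\infty=O(n^{-a})$ if and only if $\Lambda_n=O(n^{-a})$.
\end{theorem}

\begin{proof}
The choice $z=2i\sqrt n$ gives $\delta_n\le\Lambda_n$. If $|E_n(u+is)|\ge s^2$ with $|u|>\xi$ and $s\le1$, the choice $z=\sqrt n(u+is)$ gives $\Lambda_n\ge s/|u+is|$. So $N_{n,\infty}\le2\Lambda_n$. Since $\Lambda_n$ is nonincreasing, the first inequality follows from Theorem \ref{main}(iii).

Let $\lambda=\sup_{k\ge n}\|g_k\|_\infty+1/n$, which tends to zero. Fix $R\ge\sqrt{2n}$. For $0<\theta\le\pi/2$ put $q=\sin\theta$ and $\varphi=R\,(F_\gamma-F_\mu)(Re^{i\theta})$. It suffices to show that $|\varphi|\lesssim\lambda q$ whenever $q\ge A\lambda$. Let $q_0$ be a small absolute constant, and take $A\ge1/q_0$. For $q\ge q_0$, the bound follows from \eqref{crude} and Lemma \ref{delta} with index $\lfloor R^2\rfloor$.

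Suppose that $A\lambda\le q\le q_0$, and assume for the moment that $|\varphi|\le q_0q^2$. For $j\in\{1,2\}$, let $k$ be an integer nearest to $R^2/(1+jq)^2$. Then $k\ge n$. We apply \eqref{HE} with index $k$ at $\omega=Re^{i\theta}/\sqrt k$. Since $1/n\le q_0q$,
\[
w=1+(j+i)q+O(q_0q),\qquad E_k(\omega)=\varphi\,(1+O(q_0)),
\]
with absolute constants. Thus $\Im J(w)\gtrsim q^2$, and $z=H(\omega)$ lies in $\Cp$. By \eqref{id}, $F_\gamma(z)=w+O(q_0q)$, and therefore
\[
G_k(z)-G_\gamma(z)=\frac{\varphi}{2(j+i)q}\,(1+O(q_0)).
\]
The imaginary part of the left side has modulus at most $\pi\lambda$. The real linear forms $\Im(\varphi/(j+i))$, $j=1,2$, are independent. For small $q_0$ it follows that $|\varphi|\le C_0\lambda q$, with $C_0$ absolute. If $A\ge2C_0/q_0$, this gives $|\varphi|\le q_0q^2/2$, which improves our assumption. The assumption holds at $q=q_0$ when $n$ is large. By continuity in $\theta$, it holds for all $q\in[A\lambda,q_0]$.
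\end{proof}

\section{Local Berry--Esseen theorem}

We now allow the summands to have different laws. Let $\alpha_1,\dots,\alpha_n$ be centered laws with variances $s_j>0$, where $\sum s_j=1$. Put
\[
L_j=\int x^2\min(1,|x|)\,d\alpha_j(x),\qquad L=\sum_jL_j .
\]
Thus $L$ is at most the third Lyapunov fraction. For a triangular array, $L\to0$ is Lindeberg's condition.

\begin{theorem}\label{BE}
There is an absolute constant $c>0$ such that, if $L\le c$, then $\alpha=\alpha_1\boxplus\dots\boxplus\alpha_n$ has a density $f$ with
\[
\|f-f_\gamma\|_p\le C_p\,L^{\min\{1,\,\frac13+\frac2{3p}\}},\qquad1/3<p\le\infty,
\]
where $C_p$ depends only on $p$.
\end{theorem}

\begin{proof}
Let $\eta=L^{1/3}$. Splitting the variance at $|x|=\sqrt{s_j}/2$ gives $s_j^{3/2}\le3L_j$. Hence $s_j\lesssim\eta^2$ and $s_j^2\lesssim L_j$. Write $k_j(w)=w-F_{\alpha_j}(w)=G_{\sigma_j}(w)$. Let $K_j$ be the Cauchy transform of $x^2d\alpha_j$, and let $m_j$ be the restriction of this measure to $\{|x|>1/4\}$. Then $m_j(\R)\le4L_j$.

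On $U=\{|w|>1/3,\ \Im w>\eta\}$, with $b=\min(1,\Im w)$, we have $K_j=s_j/w+G_{m_j}+O(L_j)$. Thus $|K_j|\lesssim s_j+L_j/b\lesssim\eta^2$ and $|K_j|^2\lesssim L_j$. By \eqref{sb},
\begin{equation}\label{kj}
k_j(w)=s_j/w+G_{m_j}(w)+O(L_j),\qquad w\in U .
\end{equation}

Let $|w|>3/4$ and $\Im w>2\eta$. On the disc of radius $b/16$ about $w$, formula \eqref{kj} and Cauchy's estimate give $|k_j|\lesssim s_j+L_j/b\lesssim\eta^2$ and $|k_j'|\lesssim s_j+L_j/b^2\lesssim\eta$. So $\phi\mapsto k_j(w+\phi)$ is a contraction of $\{|\phi|\le b/16\}$. Its fixed point $\phi_j(w)$ is analytic in $w$, and
\[
|\phi_j(w)-k_j(w)|\lesssim(s_j+L_j/b)(s_j+L_j/b^2)\lesssim L_j .
\]
Hence $\cE(w)=\sum\phi_j(w)-1/w$ equals $\sum G_{m_j}(w)+O(L)$. Write $F=F_\alpha(z)$ and $G=1/F$. By \eqref{sub}, $\omega_j-F=k_j(\omega_j)$. For $z=iy$ with $y$ large this quantity is small, so it equals $\phi_j(F)$, and $z=J(F)+\cE(F)$. We shall therefore be able to use Lemma \ref{bulk} with $w=F_\alpha$.

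We next bound $G$ at an arbitrary $z\in\Cp$. Put $I_j=I_{\sigma_j}(\omega_j)$, and number the laws so that $I_1$ is the largest. Taking imaginary parts in \eqref{sub} gives
\[
\Im F=(1+I_j)\Im\omega_j,\qquad\sum_j\frac{I_j}{1+I_j}<1 .
\]
So $I_j\le1$ for $j\ge2$, and $\sum_{j\ge2}I_j\le2/(1+I_1)$. For $j\ge2$ we get $|\omega_j-F|\le(s_jI_j)^{1/2}\lesssim\eta$.

Formula \eqref{kj} at $w=i$ shows that $\int y^2(1+y^2)^{-1}d\sigma_j\lesssim L_j$. Thus $\sum_{j\ge2}\sigma_j([-0.05,0.05])\ge0.9$ when $L$ is small. It follows that
\[
\frac{0.9}{(|F|+0.1)^2}\le\sum_{j\ge2}I_j\le\frac2{1+I_1}.
\]
This has two consequences. First, $|F|>1/2$, so $\alpha$ has a bounded density $f$. Second, $1+I_1\lesssim|F|^2$, so $\Im\omega_j\gtrsim\Im F/|F|^2=|\Im G|$ for every $j$.

Suppose that $|\Im G|\ge A\eta$. Then $\Im\omega_j>\eta$ and $|\omega_j-F|\le s_j/\Im\omega_j\lesssim\eta$, so $\omega_j\in U$ for all $j$. By \eqref{kj}, $|\omega_j-F|\lesssim\eta^2$ and
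\[
z=F+\sum_jk_j(\omega_j)=J(F)+O(\eta^2).
\]
Now \eqref{id} gives $|G-G_\gamma(z)|\lesssim\eta^2|G|/|\Im G|\lesssim\eta$. Hence in all cases $|\Im G|\le|\Im G_\gamma(z)|+O(\eta)$, and so $f\le f_\gamma+O(\eta)$.

Lemma \ref{bulk}, applied with a multiple of $L$, proves the theorem for $1/3<p\le1$. It also gives $|f-f_\gamma|\lesssim\eta$ except on a set where $f_\gamma\lesssim\eta$. Thus $f\ge f_\gamma-O(\eta)$, which settles $p=\infty$. For $1<p<\infty$, use $\|g\|_p\le\|g\|_1^{1/p}\|g\|_\infty^{1-1/p}$.
\end{proof}

\section{Sharpness of the results}\label{s5}

We return to the notation of Section \ref{s3}. By \eqref{K}, wherever $|\omega|\ge2/3$ and $K=G_{\beta_n}$ is bounded by a fixed constant,
\begin{equation}\label{EK}
E(\omega)=K(\omega)-1/\omega+O(\tau).
\end{equation}

\begin{ex}[The exponents in Theorem \ref{BE}]\label{e1}
Let $2<r<4$. Let $\mu$ have mass $c2^{-rj}$ at each of the points $\pm2^j$, $j\ge1$, and the remaining mass at $0$. Here $c$ makes the variance one. Take $n=4^j$ and $\epsilon=\beta_n(\{1\})=cn^{-(r-2)/2}$. Then $\tau=o(\epsilon)$ and $\int\min(1,y^2)\,d\beta_n\asymp\epsilon$. By symmetry,
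\[
K(\omega)-\frac1\omega=\int\frac{y^2\,d\beta_n(y)}{\omega(\omega^2-y^2)} .
\]
So \eqref{EK} gives $\delta_n\asymp\epsilon$. It also gives $E(\omega)=\epsilon/(\omega-1)+O(\epsilon)$ for $|\omega-1|\le1/4$ and $\Im\omega\ge\epsilon$. With $s=\epsilon^{1/3}/2$, we obtain $\ell(u)\ge s$ for $\xi<u<\xi+s$. By Theorem \ref{main},
\[
\|g_n\|_p\asymp\epsilon\quad(1/3<p\le1),\qquad\|g_n\|_p\gtrsim\epsilon^{\frac13+\frac2{3p}}\quad(1<p<\infty).
\]
Moreover $\|g_n\|_\infty\ge\|g_n\|_2^2/\|g_n\|_1\gtrsim\epsilon^{1/3}$. If $r<3$, then $L\asymp\epsilon$. Thus this one law attains every bound in Theorem \ref{BE}.
\end{ex}

\begin{rem}
If $\int|x|^rd\mu<\infty$ with $2<r\le7/2$, then $\|g_n\|_\infty=O(n^{-(r-2)/6})$. Indeed, let $\eta=n^{-(r-2)/6}$. Then $\int\min(1,|y|)\,d\beta_n\lesssim\eta^2$ and $\beta_n(\{|y|>1/4\})\lesssim\eta^3$. By \eqref{EK}, $|E(\omega)|\lesssim\eta^2$ for $|\omega|\ge1$ and $\Im\omega\ge\eta$, so Theorem \ref{main}(iii) applies. Example \ref{e1} shows that the exponent $(r-2)/6$ is optimal. In particular, the rate $n^{-1/4}$ is guaranteed by a moment of order $7/2$, and by no moment of lower order.
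\end{rem}

\begin{ex}[The threshold $p=1/3$]
Let $\mu$ have a density comparable to $|x|^{-3}\log^{-2}|x|$ for large $|x|$. On $\{|u|\ge6\}$ the density of $\beta_n$ is then comparable to $|u|^{-1}\log^{-2}(\sqrt n|u|)$. The maximal heavy intervals cover this set, and their lengths are comparable to that density. Hence
\[
T_{n,p}^p\asymp\int_6^\infty u^{-3p}\log^{-2p}(\sqrt n\,u)\,du=\infty,\qquad p\le1/3 .
\]
So $f_n\notin L^p$ for all large $n$.

Now let the tail of $\mu$ consist instead of atoms at $\pm2^j$, with masses comparable to $4^{-j}j^{-2}$. Each maximal heavy interval in $T_{n,p}$ contains one atom of $\beta_n$ and has length $O(1/\log n)$. Thus $T_{n,p}^p\lesssim(\log n)^{-1-p}$, and $\|g_n\|_p\to0$ for every $p>0$. Both laws satisfy $\mu(\{|x|>R\})\asymp R^{-2}\log^{-2}R$. Therefore the order of the tails does not decide convergence when $p\le1/3$.
\end{ex}

\begin{ex}[The logarithm in Theorem \ref{main}(iii)]
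Let $\kappa$ be the mixture of the uniform laws on $\{2\le|y|\le3\}$ and on $\{\pm1/2\}$ for which $G_\kappa(1)=1$. Put $\epsilon_j=2^{-3^j}$ and $n_j=\epsilon_j^{-4}$ for $j\ge1$. Let $\nu$ be $\sum_j\epsilon_jD_{\sqrt{n_j}}\kappa$ plus the remaining mass at $0$, and define $\mu$ by $F_\mu(z)=z-G_\nu(z)$. For $n=n_j$ and $\epsilon=\epsilon_j$,
\[
E(\omega)=\epsilon\,\big(G_\kappa(\omega)-1/\omega\big)+O(\epsilon^3),\qquad2/3\le|\omega|\le4 .
\]
The main term vanishes at $\pm1$. So $\delta\lesssim\epsilon$, and $\ell(u)\lesssim\epsilon$ for $\xi<|u|\le3/2$. In the proof of the upper bound in (iii) we thus have $\eta\lesssim\epsilon$, and $\bar\ell(r)\lesssim\epsilon$ for $r\le1/5$. For $\sin\theta\ge1/5$, Lemma \ref{bulk} gives $|g_n(2\cos\theta)|\lesssim\delta$. For $|u|\ge3/2$ we have $I_\rho(u+is)\le1/2+O(\epsilon/s+\epsilon^3/s^2)$, so $v(u)\lesssim\epsilon$. That proof therefore gives $\|g_n\|_\infty\lesssim\epsilon$.

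On the other hand, $|G_\kappa(2+is)|\gtrsim\log(1/s)$ for small $s$. Hence $N_{n,\infty}\ge\ell(2)/4\gtrsim\epsilon\log(1/\epsilon)$. So the logarithm in (iii) cannot be removed.
\end{ex}

\end{document}
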